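\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Conjecture}[Theorem]{Conjecture}
\newcommand{\fS}{\mathfrak S}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\cF}{\mathcal F}
\newcommand{\cN}{\mathcal N}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cE}{\mathcal E}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\HS}{\mathrm{HS}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Poiss}{Poiss}
\DeclareMathOperator{\Diag}{Diag}
\DeclareMathOperator{\KL}{KL}
\DeclareMathOperator{\tr}{tr}

\title{Cutoff for Biased Conjugacy Class Shuffles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
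We study reversible shuffles of $n$ cards in which exchanging the roles of two positions changes the probability of a move by at most a constant factor. The moves may have any cycle type and may displace up to $n/\mathrm{polylog}\,n$ cards. We prove that every such shuffle has total variation cutoff, at a time which can be read off from the motion of one card. Under a one-card $\ell_2$ condition we also determine the law of the whole deck inside the cutoff window. This gives the limit profile of conjugacy class shuffles biased by finitely many weights, and corrects the profile conjectured by Nestoridi and Yan.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Random transpositions mix a deck of $n$ cards abruptly, after $\frac12 n\log n$ steps. Diaconis and Shahshahani \cite{DS} proved this using the invariance of the shuffle under conjugation, which turns its eigenvalues into character ratios. Their theorem has since been extended to $k$-cycles \cite{BSZ,Hough} and to general conjugacy classes \cite{BS,OTT}. Nestoridi and Yan \cite{NY} broke the symmetry by giving different weights to the two halves of the deck. They showed that this biased transposition shuffle can still be diagonalized, and still has cutoff.

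Here we show that cutoff survives an arbitrary bounded bias, applied to moves of an arbitrary cycle type. Write $\supp\sigma$ for the set of points moved by $\sigma\in\fS_n$ and $|\sigma|$ for its size. We call a probability measure $\mu$ on $\fS_n$ \textbf{$\kappa$-biased} if
\[
\mu(\tau\sigma\tau)\le\kappa\,\mu(\sigma)\qquad\text{for every $\sigma\in\fS_n$ and every transposition $\tau$.}
\]
The case $\kappa=1$ is conjugacy invariance. If $\nu$ is conjugacy invariant and $W$ takes values in $[1,M]$, then
\[
\mu(\sigma)\propto\nu(\sigma)\prod_{x\in\supp\sigma}W(x,\sigma x)
\]
is $M^4$-biased, and so is any mixture of such measures. No product structure is needed, however. Note also that the probabilities of two moves of the same cycle type may differ by a factor exponential in their size.

Throughout, $\kappa$ is fixed, $n\to\infty$, and $\mu$ is a $\kappa$-biased measure which is not concentrated on the identity. We assume that $\mu(\sigma)=\mu(\sigma^{-1})$, that all moves have the same sign, and that
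\[
s:=\max\{|\sigma|:\mu(\sigma)>0\}\le n/(\log n)^{C_*},
\]
where $C_*$ is a sufficiently large constant depending only on $\kappa$. Let $X_t=\sigma_t\cdots\sigma_1$, where the $\sigma_i$ are independent with law $\mu$. Thus $X_t(i)$ is the position of card $i$. Let $U_t$ be the uniform measure on the permutations with the sign of $X_t$, and let $d(t)=d_{\TV}(X_t,U_t)$.

One card follows the Markov chain $Q(x,y)=\PP(\sigma_1x=y)$, and a step moves on average a fraction $\gamma=\EE|\sigma_1|/n$ of the deck. Define
\[
a(t)=\frac1n\sum_xQ(x,x)^t,\qquad
\phi(t)=\frac4n\max_{A\subseteq[n]}\Big(\sum_{x,y\in A}Q^t(x,y)-\frac{|A|^2}n\Big).
\]
The first quantity is the expected fraction of untouched cards. The second measures the largest expected excess of cards that a pile $A$ retains. Let
\[
T=\min\{t:\ a(t)\le n^{-1}\text{ and }\phi(t)\le n^{-1/2}\}.
\]
Our first result says that these are the only two obstructions to mixing.

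\begin{Theorem}\label{thm:cutoff}
We have $T\asymp\gamma^{-1}\log n$, and there is a constant $C=C(\kappa)$ such that
\[
d\big(\lfloor T-C\gamma^{-1}\log\log n\rfloor\big)\to1
\qquad\text{and}\qquad
d\big(\lceil T+C\gamma^{-1}\log\log n\rceil\big)\to0 .
\]
\end{Theorem}

In particular $d(t)$ falls from near $1$ to near $0$ within $o(T)$ steps, which is the cutoff phenomenon. Either obstruction can be the last to disappear. For example, take transpositions, and give relative weight $\varepsilon\le1$ to those which join the two halves of the deck. Then $T\sim\max\{1,\frac{1+\varepsilon}{4\varepsilon}\}\cdot\frac12n\log n$.

Cutoff for non-uniform transpositions has been obtained in particular models through exact diagonalization \cite{BCM,NY} or monotonicity \cite{Lacoin}. Hermon, Kozma and Salez \cite{HKS} recently treated the exclusion process on low-dimensional graphs by comparing Dirichlet forms. Entropy and curvature give cutoff for conjugacy classes of support $n^{o(1)}$ \cite{PS}. In the invariant case, the results of \cite{BS,OTT} allow larger moves than Theorem~\ref{thm:cutoff} does.

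A general biased shuffle has no explicit spectrum, and our upper bound rests on entropy instead. For a random permutation $X$, let $H_k(X)$ be the relative entropy of the positions of $k$ cards with respect to the uniform law, averaged over the choice of the cards. If the sign of $X$ is not random, then $H(X):=H_{n-2}(X)$ is the relative entropy of $X$ with respect to the uniform law on its coset of the alternating group.

\begin{Theorem}\label{thm:entropy}
There are $c,\eta_0>0$ depending only on $\kappa$ such that the following hold for fixed $\eta\in(0,\eta_0]$ and large $n$. Let $X$ have non-random sign, and let $\sigma\sim\mu$ be independent of $X$.
\begin{enumerate}
\item If $s\log^4n\le r\le n/2$, then
$H(X)-H(X\sigma)\ge\frac{c\gamma n}{r}\big(H(X)-H_{n-r}(X)-n^{-2}\big)$.
\item If $s\log n\le k\le(1-\eta)n$, then
$H_k(X)-H_k(X\sigma)\ge\frac{c\gamma}{\eta}\big(H_k(X)-H_{\lfloor(1-\eta^2)k\rfloor}(X)\big)$.
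\item $H(X)-H(X\sigma)\ge c\gamma\big(H(X)-n^{-2}\big)$.
\end{enumerate}
\end{Theorem}

Part (3) gives the order of the mixing time, with a constant spoiled by the bias. Parts (1) and (2) make this loss harmless. The information that is not visible in a slightly smaller set of cards decays at a rate which is as large a multiple of $\gamma$ as we please. So the deck mixes as fast as a sparse set of its cards, and a sparse set can be studied one card at a time.

We next describe the deck inside the window. Let
\[
\Lambda(t)=n\sum_{x,y}\big(Q^t(x,y)-\tfrac1n\big)^2 .
\]

\begin{Theorem}\label{thm:product}
Let $t=t_n$ be such that $\Lambda(t)$ is bounded. If $\pi$ has law $U_t$, then
\[
\frac{\mu^{*t}(\pi)}{U_t(\pi)}-\prod_{x=1}^nnQ^t(x,\pi x)\longrightarrow0\quad\text{in probability}.
\]
Consequently $d(t)=\EE\big(1-\prod_xnQ^t(x,\pi x)\big)_++o(1)$.
\end{Theorem}

When the bias comes from finitely many weights, the product can be evaluated.

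\begin{Theorem}\label{thm:poisson}
Suppose in addition that $\mu(\sigma)\propto\nu(\sigma)\prod_{x\in\supp\sigma}w(x)$, where $\nu$ is conjugacy invariant and $w$ takes a fixed finite set of positive values, each on a set of positive limiting density. Let $\beta$ be the limiting density of the lightest positions, and let $r$ be the probability that a step moves a given lightest position. If $n(1-r)^t\to\alpha\in(0,\infty)$, then
\[
d(t)\longrightarrow d_{\TV}\big(\Poiss(\beta(1+\alpha)),\Poiss(\beta)\big).
\]
\end{Theorem}

For $\beta=1$ this is the profile found by Teyssier for transpositions \cite{Tey}, and later for cycles \cite{NOT} and general classes \cite{Tey26}. For the shuffle of \cite{NY}, with weights $2-b$ and $b<1$ on the two halves, the distance at time $\frac n{2b}(\log n-c)$ tends to
\begin{equation}\label{eq:NY}
d_{\TV}\big(\Poiss(\tfrac{1+e^c}2),\Poiss(\tfrac12)\big).
\end{equation}
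This is strictly larger than the limit $d_{\TV}(\Poiss(1+\frac{e^c}2),\Poiss(1))$ conjectured there. The reason is that only the fixed points in the light half carry information.

The hypothesis of Theorem~\ref{thm:product} can fail in the window when the slowest positions have vanishing density. We then prove cutoff but no profile. We expect the following.

\begin{Conjecture}
Under the assumptions of Theorem~\ref{thm:cutoff}, $d(t)$ differs by $o(1)$, uniformly in $t$, from the total variation distance between $\bigotimes_xQ^t(x,\cdot)$ and the uniform law on $[n]^n$.
\end{Conjecture}

\subsection{Structure of paper}
Section~\ref{sec:prelim} collects the tools. Section~\ref{sec:entropy} proves Theorem~\ref{thm:entropy}. Sections~\ref{sec:upper} and~\ref{sec:lower} prove the two halves of Theorem~\ref{thm:cutoff}, and Section~\ref{sec:profile} proves Theorems~\ref{thm:product} and~\ref{thm:poisson}. Four calculations are postponed to the appendix.

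Several ideas come from earlier work. The card-by-card use of the chain rule, and conditioning on the trajectories of other cards, follow Morris \cite{Mor06,Mor09}. The stopping time in Section~\ref{sec:sparse} is modeled on Broder's marking scheme (see \cite{Mat}). The reduction of a profile to finitely many levels is due to Teyssier \cite{Tey}, and we identify those levels by matching second moments, as in \cite{Janson}.

\section{Preliminaries}\label{sec:prelim}

We write $\ell=\log n$. Positive constants $c,C$ depend only on $\kappa$, and $n$ is always large.

\subsection{Relabeling}
A random object built from $\sigma\sim\mu$ and independent randomness is \textbf{equivariant} if the rule which builds it commutes with relabeling the positions. Relabeling by a transposition then changes the probability of any joint outcome by a factor of at most $\kappa$. This gives the following lemma.

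\begin{Lemma}\label{lem:relabel}
Condition on an event which is preserved by relabeling along every transposition of a set $W$. If $V$ is an equivariant random subset of $W$ and $y\in W$, then $\PP(y\in V)$ is within a factor $\kappa$ of $\EE|V|/|W|$.
\end{Lemma}

Any ordered pair of positions is carried to any other by two transpositions. Hence, for $x\ne y$,
\begin{equation}\label{eq:pairs}
Q(x,y)\asymp\gamma/n,\qquad\PP(x,y\in\supp\sigma)\le C\gamma s/n .
\end{equation}

\subsection{The one-card chain}
Put $d_x=Q(x,x)$ and $Q_0=Q-\frac1n\one\one^{\top}$. We let $Q_0^0$ denote the projection onto mean-zero vectors. The matrix $Q$ is symmetric. By \eqref{eq:pairs}, each $d_x$ and each nontrivial eigenvalue of $Q$ lies in $[1-C\gamma,1-c\gamma]$. A convex function on a cube is maximal at a vertex, so
\[
\phi(t)=\max_{\|w\|_\infty\le1}\tfrac1n\langle w,Q_0^tw\rangle .
\]
Thus $m(t):=\max\{a(t),\phi(t)^2\}$ is log-convex, $m(0)=1$, and
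\begin{equation}\label{eq:m}
(1-C\gamma)m(t)\le m(t+1)\le(1-c\gamma)m(t).
\end{equation}
It follows that $T\asymp\ell/\gamma$ and $\frac1{2n}\le m(T)\le\frac1n$.

\subsection{Relative entropy}
For $A\subseteq[n]$, let $H_X(A)$ be the relative entropy of the restriction $X|_A$ with respect to a uniform injection. It increases with $A$ and is at most $n\ell$. We use the chain rule, convexity, and the fact that extra conditioning can only increase the expected relative entropy.

Suppose $X$ has non-random sign. Then $H(X)=H_X([n])-\log2$. For $|A|\ge2$ put $G(A)=H(X)-H_X(A^c)$. This is the relative entropy of $X$ with respect to $Xg_A$, where $g_A$ is an independent uniform even permutation of $A$. Its average over sets of size $r$ is $G_r=H(X)-H_{n-r}(X)$.

We also need the log-Sobolev inequality of the complete graph \cite[Theorem A.1]{DSC}. For the uniform measure on a set $\Omega$ with $|\Omega|\ge3$, it gives
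\begin{equation}\label{eq:lsi}
\operatorname{Ent}(f^2)\le C\log|\Omega|\,\operatorname{Var}(f).
\end{equation}

\subsection{Representation theory of $\fS_n$}
The facts below are standard; see \cite{DS,Sagan} or \cite[Section 2]{NY}. For $\lambda\vdash n$, let $f_\lambda$ be the dimension of the Specht module $S^\lambda$, let $\lambda^*$ be the conjugate partition, and let $\Diag(\lambda)$ be the sum of the contents of the boxes. The \textbf{level} of $\lambda$ is $n-\max\{\lambda_1,\lambda_1^*\}$. The space $L^2(U_t)$ is the orthogonal sum of the spaces of matrix coefficients of each level. Let $\Pi_k$ be the projection onto level $k$.

\begin{itemize}
\item[(R1)] The average $\mathcal T$ of all transpositions acts on $S^\lambda$ as $\Diag(\lambda)/\binom n2$. This is $1-2k/n+O(n^{-2})$ when $\lambda_1=n-k$ and $k$ is fixed. Since $-\Diag(\lambda^*)=\Diag(\lambda)\le n(\lambda_1-1)/2$, the Markov generator $\cN=n(1-\mathcal T^2)$ on $L^2(U_t)$ is at least $k$ on level $k$.
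\item[(R2)] We have $\|\Pi_k\|_{L^1\to L^\infty}\le n^{2k}$. For $k\le n/3$, the levels up to $k$ are spanned by the functions of the positions of $k$ cards.
\item[(R3)] For $k\le n/3$, the functions on injective $k$-tuples contain only modules with $\lambda_1\ge n-k$. If $\lambda=(n-k,\bar\lambda)$, then $S^\lambda$ occurs $f_{\bar\lambda}$ times, and $f_\lambda\le\binom nkf_{\bar\lambda}$.
\end{itemize}

\subsection{Spectral multipliers}
We use the following case of Cowling's theorem \cite{Cow}; see also \cite{CD}.

\begin{Theorem}[Cowling]\label{thm:cowling}
Let $(e^{-u\mathcal L})_{u\ge0}$ be a symmetric Markov semigroup and let $\vartheta>\pi/4$. If $\psi$ is holomorphic in $\{|\arg z|<\vartheta\}$ and $|\psi|\le1$ there and at $0$, then $\|\psi(\mathcal L)\|_{L^4\to L^4}\le C_\vartheta$, with a constant independent of the semigroup.
\end{Theorem}

\section{Proof of Theorem~\ref{thm:entropy}}\label{sec:entropy}

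The restriction of $\mu$ to a conjugacy class is again $\kappa$-biased. Relative entropy is convex and the claimed bounds are linear in $\gamma$. So we may assume that $\mu$ lives on one nontrivial class, with $|\sigma|=s'=\gamma n$. Write $\Delta=H(X)-H(X\sigma)$ and $H_k=H_k(X)$.

\subsection{The main inequality}
We will reveal the cards in an order which depends on the move, so that moved cards come late.

\begin{Lemma}\label{lem:key}
Let $(B,Z)$ be an equivariant pair of disjoint sets of sizes $b$ and $r$, where $1\le b\le r/(21\kappa)$, and let $(\sigma,B,Z)$ be independent of $X$. Put $Z_0=\sigma^{-1}Z$, $M=|B\cap Z_0|$, $\cE=\{|Z_0\setminus Z|\le b\}$, and
\[
\Gamma=\frac1{2\kappa^3}\,\EE\Big[\frac Mb\one_{\cE}\big(H_X(Z^c)-H_X(Z^c\setminus B)\big)\Big].
\]
Then $\Delta\ge\Gamma$. If $Z$ is uniform and independent of $\sigma$, then also $H_{n-r}(X)-H_{n-r}(X\sigma)\ge\Gamma$.
\end{Lemma}

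\begin{proof}
List $Z^c$ as $y_1,\dots,y_{n-r}$, first $Z^c\setminus B$ and then $B$, each in uniformly random order. Put $z_j=\sigma^{-1}y_j$ and $A_j=\{y_1,\dots,y_{j-1}\}$. Then $\mathbf z=(z_j)$ lists $Z_0^c$, and $(X\sigma)(z_j)=X(y_j)$. For $y\notin A$, let $\nu_y$ be the law of $X(y)$ given $X|_A$. Its expected relative entropy with respect to the uniform law on the unused values is
\[
h(A,y)=H_X(A\cup\{y\})-H_X(A).
\]
The average of $\nu_y$ over all $y\notin A$ is exactly that uniform law.

Condition on $\mathbf z$ and expand the relative entropy of $(X\sigma)|_{Z_0^c}$ by the chain rule. Conditioning also on $y_1,\dots,y_j$ shows that the $j$th term is at most $\EE h(A_j,y_j)$. These bounds add up to $\EE H_X(Z^c)$. We improve the last $b$ of them.

Fix one of these indices $j$ and write $A=A_j$, so that $r\le|A^c|\le r+b$. Let $F_j=\cE\cap\{y_j\in Z_0\}$. Condition on $\mathbf z$, on $y_1,\dots,y_{j-1}$ and on $\one_{F_j}$, and condition on $y_j$ only when $F_j$ fails. On $F_j$, the point $y_j$ lies in $W=Z_0\setminus A$. With $V=A^c\setminus W$ we have $r-b\le|W|\le r$ and $|V|\le2b$. Transpositions of $W$ preserve the conditioning. By Lemma~\ref{lem:relabel}, the law of $y_j$ is therefore at least $1/\kappa$ times the uniform law on $W$.

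The conditional law of $X(y_j)$ is the corresponding mixture of the $\nu_y$. By convexity and Lemma~\ref{lem:mixture}, we save at least
\[
\frac1{\kappa|W|}\Big(\sum_{y\in W}h(A,y)-4\sum_{y\in V}h(A,y)\Big)
\ge\frac1\kappa\Big(\frac1r\sum_{y\notin A}h(A,y)-\frac5{r-b}\sum_{y\in V}h(A,y)\Big).
\]
Now average, keeping only the conditioning on $y_1,\dots,y_{j-1}$ and $F_j$. This conditioning is preserved by the transpositions of $A^c$. So each $y\notin A$ lies in $V$ with probability at most $2\kappa b/r$, and equals $y_j$ with probability at most $\kappa/r$. As $20\kappa b\le r-b$, the average saving is at least $\frac1{2\kappa r}\sum_{y\notin A}h(A,y)$. The $j$th term is thus improved by at least
\[
\frac1{2\kappa^2}\EE\big[\one_{F_j}h(A_j,y_j)\big].
\]

Given $(B,Z)$, the list $(y_i)$ is independent of $\sigma$. Lemma~\ref{lem:relabel}, applied to the transpositions of $B$, shows that $F_j$ has probability at least $\one_{\cE}M/(\kappa b)$ given the list, $M$ and $\one_\cE$. Summing over $j$, the total saving is at least $\Gamma$.

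If $Z$ is uniform and independent of $\sigma$, then so is $Z_0$, and the second claim follows. For the first, continue the chain rule over $Z_0$. After conditioning on $\sigma$, the remaining terms add up to at most $H_X([n])-\EE H_X(Z^c)$.
\end{proof}

\subsection{The last few cards}

\begin{Lemma}\label{lem:last}
For $3\le r\le n$ we have $G_r\le Cr^3(\log r)\Delta$.
\end{Lemma}

\begin{proof}
Let $f$ and $\bar f$ be the square roots of the mass functions of $X$ and $X\sigma$, and put $f_\sigma(\pi)=f(\pi\sigma^{-1})$. Norms in this proof use counting measure. Since $\Delta$ is the mutual information of $\sigma$ and $X\sigma$, we have $\Delta\ge\EE\|f_\sigma-\bar f\|^2$.

Choose $x\in\supp\sigma$ and $y\notin\supp\sigma$ uniformly, and set $\sigma'=(x\,y)\sigma(x\,y)$. The law of $\sigma'$ is at most $\kappa\mu$, so $\EE\|f_\sigma-f_{\sigma'}\|^2\le C\Delta$. Now $\sigma\sigma'^{-1}=(\sigma x\ y)(x\ y)$ is a $3$-cycle, and the law of $(x,\sigma x,y)$ is within a factor $\kappa^3$ of uniform. Hence $\EE\|f-f(\cdot\,g)\|^2\le C\Delta$ for a uniform $3$-cycle $g$.

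If $A$ is a uniform $r$-set, then $g_A$ has a conjugacy invariant law. It can be written as a product of at most $r$ three-cycles, each of which is uniform given the cycle type of $g_A$. So $\EE\|f-f(\cdot\,g_A)\|^2\le Cr^2\Delta$. Finally apply \eqref{eq:lsi} on each coset of the alternating group of $A$.
\end{proof}

\subsection{Proof of part (1)}
Let $C_0\ell\le r\le n/2$, where $C_0$ is a large constant, and set
\[
b=\lfloor r/(21\kappa)\rfloor,\qquad q=\min\{\lceil s'/3\rceil,\lfloor b/(100\kappa)\rfloor\}.
\]
The cycles of $\sigma$ contain at least $s'/3$ disjoint pairs $(y,\sigma y)$. Choose uniformly a list of $q$ disjoint pairs of this form. Put their first points in $B$ and their second points in $Z$. Take an independent uniform ordering of $[n]$, and use its earliest unused points to complete first $Z$ and then $B$. Then $M\ge q$. We compare the sets $B\cup Z$ and $Z$ with uniform sets.

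The set $B\cup Z$ contains the first $r+b-2q$ points of the ordering. Hence $\EE G(B\cup Z)\ge G_{\lceil r+3b/4\rceil}$.

By Lemma~\ref{lem:relabel}, each second point takes any given value with probability at most $2\kappa/n$, given the earlier second points. So they can be generated by rejection sampling from independent uniform points, with acceptance probability $1/(2\kappa)$. Except with probability $e^{-cb}\le n^{-5}$, the first $\lfloor b/8\rfloor$ samples suffice. In that case $Z$ is contained in the union of these samples and the first $r+q$ points of the ordering. This union is an exchangeable set of size at most $r+b/4$. Hence $\EE G(Z)\le G_{\lfloor r+b/4\rfloor}+n^{-4}\ell$.

Finally, $|Z_0\setminus Z|\le|Z\cap\supp\sigma|$. This is at most $q$ plus a hypergeometric variable of mean at most $2rs/n=o(b)$, so $\PP(\cE^c)\le n^{-5}$. Lemma~\ref{lem:key} now gives
\[
G_{\lceil r+3b/4\rceil}-G_{\lfloor r+b/4\rfloor}\le C(1+r/s')\Delta+n^{-3}.
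\]
Sum this over a geometric sequence of radii whose intervals cover $[2C_0\ell,r]$, and use Lemma~\ref{lem:last} for the initial range. The result is
\[
G_r\le C(\ell^4+r/s')\Delta+n^{-2}.
\]
For $r\ge s\ell^4$ this is part (1).

\subsection{Proof of parts (2) and (3)}
Take $\eta_0=1/(100\kappa)$. For (2), let $Z$ be a uniform set of size $r=n-k$, independent of $\sigma$, and let $b=\lceil2\eta^2k\rceil$. Put $Z_0\setminus Z$ into $B$, and complete $B$ using an independent uniform ordering of $Z^c$. Then $\cE$ always holds and $M=|Z_0\setminus Z|$.

The set $B$ contains the first $b-s$ points of the ordering. So $Z^c\setminus B$ lies in a uniform subset $S$ of $Z^c$, of size $k-b+s\le(1-\eta^2)k$, and $(Z,S)$ is independent of $\sigma$. By \eqref{eq:pairs},
\[
\EE[M\mid Z,S]=\sum_{y\notin Z,\,y'\in Z}Q(y,y')\ge c\gamma\eta k .
\]
Hence $\Gamma\ge\frac{c\gamma}\eta(H_k-H_{k-b+s})$, which proves (2).

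For (3), take $\eta=\eta_0$ and $b=\lfloor\eta^2n\rfloor$. For $b\le k\le(1-\eta)n$, let $(B,Z)$ be uniform and independent of $\sigma$, with $|Z|=n-k$. Then $\cE$ holds and $\EE[M\mid B,Z]\ge c\gamma b$, so $\Delta\ge c\gamma(H_k-H_{k-b})$. Adding boundedly many such inequalities gives $\Delta\ge c\gamma H_{\lfloor(1-\eta)n\rfloor}$. Together with (1), this proves (3). \qed

\section{Upper Bound}\label{sec:upper}

\subsection{Weighted norms}
Fix a time $1\le t\le T$ and put $\theta=m(t)^{1/(2t)}$. Then $1-\theta\asymp\gamma$, and log-convexity gives
\begin{equation}\label{eq:theta}
a(u)\le\theta^{2u},\qquad\phi(u)\le\theta^u\qquad(0\le u\le t).
\end{equation}
A few positions may be much slower than the rate $\theta$. To account for them, set
\[
\rho_x=\max\{d_x,\theta\},\qquad\|v\|_j^2=\frac1n\sum_x\rho_x^{2j}v(x)^2 .
\]
The next lemma is proved in the appendix.

\begin{Lemma}\label{lem:weights}
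Let $u,j\ge0$ and $u+j\le t$. If $v$ has mean zero, then $\|Q^uv\|_j\le C\ell^2\|v\|_{u+j}$. Also $\|\one\|_j^2\le2\theta^{2j}$. There is $c_1=c_1(\kappa)\in(0,1]$ such that $\|\one_R\|_j^2\le2\delta^{c_1}\theta^{2j}$ whenever $|R|\le\delta n$ and $\delta\le1$.
\end{Lemma}

From now on $\delta=\ell^{-10/c_1}$. We take $C_*$ so large that $s\ell\le\delta n$.

\subsection{Watching a sparse set of cards}
Let $S$ be a set of at most $\delta n$ \textbf{watched} cards, and let $\cF_u$ be generated by their trajectories up to time $u$. For a mean-zero vector $v_0$ which vanishes on $S$, put
\[
v_u=\EE[v_0\circ X_u^{-1}\mid\cF_u].
\]
Watching these cards has little effect on the evolution of $v_u$.

\begin{Proposition}\label{prop:filter}
For $u\le t$,
\[
\EE\|v_u\|_0^2\le C\ell^4\theta^{2u}\|v_0\|_\infty^2,\qquad
\EE\|v_u-Q^uv_0\|_0^2\le C\ell^{-1}\theta^{2u}\|v_0\|_\infty^2 .
\]
\end{Proposition}

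\begin{proof}
The vector $v=v_i$ has mean zero and vanishes on $R=X_iS$. Given $\cF_i$, and writing $\sigma=\sigma_{i+1}$,
\[
v_{i+1}(z)=v(z)+\EE\big[\zeta_z\bigm|\sigma|_R\big],\qquad\zeta_z=v(\sigma^{-1}z)-v(z).
\]
So $\xi_i=v_{i+1}-Qv_i$ is a martingale difference sequence of mean-zero vectors. The conditional variance of $\xi_i(z)$ is at most the second moment of $\EE[\zeta_z\mid\sigma|_R]$. By \eqref{eq:pairs}, $\EE\zeta_z^2\le C\gamma(v(z)^2+\|v\|_0^2)$. There are three cases.
\begin{itemize}
\item If $z\in R$, then $v(z)=0$, and the second moment is at most $C\gamma\|v\|_0^2$.
\item If $z\notin R$, the event $z\in\sigma R$ has probability at most $C\gamma\delta$, and on it $\zeta_z=-v(z)$.
\item If $z\notin R\cup\sigma R$, then by Lemma~\ref{lem:relabel} the point $z$ is moved with probability at most $Cs/n$ given $\sigma|_R$. By Cauchy--Schwarz, this case contributes at most $C(s/n)\EE\zeta_z^2$.
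\end{itemize}
Sum over $z$ with weights $\rho_z^{2j}$. Using Lemma~\ref{lem:weights} and $\theta^j\|v\|_0\le\|v\|_j$, we get
\[
\EE\|\xi_i\|_j^2\le C\gamma\ell^{-10}\,\EE\|v_i\|_j^2\qquad(j\le t).
\]

Fix $u\le t$ and put $y_i=\EE\|v_i\|_{u-i}^2$. Orthogonality of martingale differences and Lemma~\ref{lem:weights} give, for $i\le u$,
\[
\EE\|v_i-Q^iv_0\|_{u-i}^2\le C\ell^4\sum_{i'<i}\EE\|\xi_{i'}\|_{u-1-i'}^2\le C\ell^{-5}\max_{i'\le u}y_{i'} .
\]
Here we used $\gamma u\le C\ell$ and $\rho_x\ge\frac12$. Moreover $\|Q^iv_0\|_{u-i}^2\le C\ell^4\theta^{2u}\|v_0\|_\infty^2$. Hence $\max_iy_i\le C\ell^4\theta^{2u}\|v_0\|_\infty^2$, and both claims follow by taking $i=u$.
\end{proof}

\subsection{The entropy of a sparse set}\label{sec:sparse}
For the rest of this section $t=T$, so that $\theta^{2u}\ge\frac1{2n}$ for $u\le T$.

\begin{Proposition}\label{prop:sparse}
If $k\le\delta n$ and $u\le T$, then $H_k(X_u)\le Cn\ell^7\theta^{2u}$.
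\end{Proposition}

\begin{proof}
Let $j<k$. Choose a uniform set $S$ of $j$ watched cards and a uniform card $i\notin S$. The increment $H_{j+1}(X_u)-H_j(X_u)$ is the expected relative entropy of $X_u(i)$ given $X_u|_S$. We bound it by $C\ell^7\theta^{2u}$.

Whenever card $i$ moves, it takes the former position of some other card, which we say it displaces. Let $u_*$ be the first step at which it displaces an unwatched card, and let $N$ be the number of its moves up to time $u$. By \eqref{eq:pairs}, it displaces some card twice with probability at most $C\gamma u\,\EE N/n\le C\ell^2/n$. Otherwise, given the shuffles, all the displaced cards are watched with probability at most $\delta^N$. Decomposing according to the times of the moves, and using \eqref{eq:pairs} and \eqref{eq:theta},
\[
\EE\delta^N\le\sum_{N'}\binom u{N'}(C\delta\gamma)^{N'}\theta^{2(u-N')}\le C\theta^{2u}.
\]
Therefore $\PP(u_*>u)\le C\ell^2\theta^{2u}$, and $\PP(u_*=u')\le C\gamma\ell^2\theta^{2u'}$ for $u'\le u$.

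On $\{u_*>u\}$ we bound the relative entropy by $\ell$. On $\{u_*=u'\}$, condition also on all the steps before $u'$ and on the watched trajectories up to time $u'$. Let $x$ be the position of card $i$ before step $u'$, and let $R$ be the set of watched positions at that time. The card lands outside $R\cup\sigma_{u'}R\cup\{x\}$, and the transpositions of the remaining positions preserve the conditioning. By Lemma~\ref{lem:relabel}, its new position has density at most $C$ with respect to the uniform law on unwatched positions.

Restart at time $u'$, with $v_0$ equal to this density minus $1$ on the unwatched positions. Given the later watched trajectories, the relative entropy at time $u$ is at most the $\chi^2$-divergence, which is at most $2\|v_{u-u'}\|_0^2$. By Proposition~\ref{prop:filter}, its expectation is at most $C\ell^4\theta^{2(u-u')}$. Summing over $u'$ gives the bound.
\end{proof}

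\subsection{Proof of the upper bound}
Let $c$ be the constant of Theorem~\ref{thm:entropy}. Fix $\eta$ so small that $\omega=c\gamma/(2\eta)$ satisfies $\omega\ge2(1-\theta^2)$. Define $k_0=n-2$, $k_1=\lfloor(1-\eta)n\rfloor$ and $k_{i+1}=\lfloor(1-\eta^2)k_i\rfloor$, stopping when $k_i\le\delta n$. This takes $O(\log\ell)$ stages. Since $X_{u+1}$ has the law of $X_u\sigma$, parts (1) and (2) of Theorem~\ref{thm:entropy} give
\[
H_{k_i}(X_{u+1})\le(1-\omega)H_{k_i}(X_u)+\omega\big(H_{k_{i+1}}(X_u)+n^{-2}\big).
\]
Suppose that $H_{k_{i+1}}(X_u)\le L\theta^{2u}$ for all $u\le T$, where $L\ge n\ell$. Then $H_{k_i}(X_u)\le4L\theta^{2u}$ by induction on $u$, because $4(1-\omega)+2\omega\le4\theta^2$. Starting from Proposition~\ref{prop:sparse}, we conclude that
\begin{equation}\label{eq:H}
H(X_u)\le n\ell^{C}\theta^{2u}\qquad(u\le T).
\end{equation}
In particular $H(X_T)\le\ell^C$. By Theorem~\ref{thm:entropy}(3), a further $C\gamma^{-1}\log\ell$ steps reduce the entropy to $o(1)$. Pinsker's inequality completes the proof. \qed

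\section{Lower Bound}\label{sec:lower}

Let $t=\lfloor T-C\gamma^{-1}\log\ell\rfloor$. By \eqref{eq:m}, we can choose $C$ so that $m(t)\ge\ell/(\delta n)$. There are two cases.

\subsection{Untouched cards}
Suppose $m(t)=a(t)$. The number $N$ of untouched cards has mean $na(t)\to\infty$. By \eqref{eq:pairs}, two cards $x\ne y$ are both untouched with probability at most
\[
(d_xd_y+C\gamma s/n)^t=(1+o(1))\,d_x^td_y^t .
\]
So $N/\EE N\to1$ in probability. Under $U_t$ the expected number of fixed points is $1$. Hence $d(t)\to1$.

\subsection{Unbalanced piles}
Suppose $m(t)=\phi(t)^2$, so that $\theta^t=\phi(t)$. Choose a mean-zero vector $w$ with $\|w\|_\infty\le2$ and $\langle w,Q^tw\rangle=n\phi(t)$. The statistic
\[
Y(\pi)=\frac1n\sum_iw(i)w(\pi i)
\]
has mean $0$ and variance $O(1/n)$ under $U_t$. It suffices to show that $Y=Y(X_t)$ equals $(1+o(1))\phi(t)$ with high probability.

Watch a uniform set $S$ of $k=\lfloor\delta n\rfloor$ cards, and include $S$ in $\cF_t$. Let $v_0$ be zero on $S$, and equal on $S^c$ to $w$ minus its average over $S^c$. Put
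\[
Y'=\frac1n\sum_iv_0(i)w(X_ti),\qquad Y_S=\frac1k\sum_{i\in S}w(i)w(X_ti).
\]
Write $\approx$ for equality up to $O(k^{-1/2})$ in $L^2$. The average of a bounded array over the random sample $S$ is $\approx$ its full average. Therefore
\[
Y_S\approx Y,\qquad Y'\approx(1-\tfrac kn)Y,\qquad\tfrac1n\langle w,Q^tv_0\rangle\approx(1-\tfrac kn)\phi(t).
\]
Since $Y_S$ is $\cF_t$-measurable, the first two relations give $Y'\approx\EE[Y'\mid\cF_t]=\frac1n\langle w,v_t\rangle$. By Proposition~\ref{prop:filter}, this differs from $\frac1n\langle w,Q^tv_0\rangle$ by $O(\ell^{-1/2}\phi(t))$ in $L^2$. Thus
\[
\|Y-\phi(t)\|_{L^2}\le C\big(k^{-1/2}+\ell^{-1/2}\phi(t)\big)=o(\phi(t)).
\]
This finishes the proof of Theorem~\ref{thm:cutoff}. \qed

\section{Limit Profile}\label{sec:profile}

Let $\Lambda=\Lambda(t)=n\tr Q_0^{2t}$ be bounded. Let $p$ be the density of $X_t$ with respect to $U_t$; norms of functions of $\pi$ now refer to $U_t$. Multiplicative constants may depend on the bound for $\Lambda$, but exponents of $\ell$ will not. Put $L=nQ_0^t$, so that $nQ^t(x,y)=1+L(x,y)$.

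We may assume $t\le C\ell/\gamma$. For larger $t$, we have $|L(x,y)|\le n^{-2}$ and $\|p-1\|_1\to0$, and Theorem~\ref{thm:product} is immediate. Next, $\phi(t)^2\le\Lambda/n$ and $na(t)\le\tr Q^t\le1+\sqrt\Lambda$. So $t\ge T-O(1/\gamma)$ by \eqref{eq:m}. By \eqref{eq:H} and the monotonicity of entropy, there is $C_1=C_1(\kappa)$ such that
\begin{equation}\label{eq:Hwindow}
H(X_u)\le\ell^{C_1}\qquad\text{for all }u\ge t-\lceil1/\gamma\rceil .
\end{equation}
Set $K=\ell^{C_1+1}$ and $k_*=\lceil9K^9\ell^2\rceil$. We take $C_*$ so large that $k_*^2\ell\sqrt{s/n}\to0$.

\subsection{The low levels}
Let $e_k(\pi)$ be the $k$th elementary symmetric polynomial in the $n$ numbers $L(x,\pi x)$.

\begin{Proposition}\label{prop:low}
For $k\le2k_*$ we have $\|\Pi_kp\|_2^2\le2\Lambda^k/k!$. For each fixed $k$ we have $\|\Pi_kp-e_k\|_2\to0$.
\end{Proposition}

\begin{proof}
The case $k=0$ is trivial. Otherwise we work with functions on $[n]^k$ and counting measure. Let $J$ be multiplication by the indicator of the injective tuples. Let $P$ be the transition matrix of $k$ cards, extended by zero. Let $\Pi$ be the projection onto the level $k$ part of the range of $J$, and put $\cQ=Q_0^{\otimes k}$.

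Started from an injective tuple, $P$ and $Q^{\otimes k}$ have the same one-coordinate marginals. By \eqref{eq:pairs}, each moves two or more coordinates with probability at most $Ck^2\gamma s/n$. So the absolute row sums of $JQ^{\otimes k}-P$ are at most $Ck^2\gamma s/n$. By symmetry, the same holds for the columns indexed by injective tuples. The other column sums are at most $Ck\gamma$. The Schur test gives
\begin{equation}\label{eq:schur}
\|JQ^{\otimes k}-P\|\le\varepsilon:=Ck^2\gamma\sqrt{s/n},
\end{equation}
and $t\varepsilon\to0$. The projection $\Pi$ commutes with $P$. By (R3), it kills functions which ignore a coordinate, so $\Pi Q^{\otimes k}=\Pi\cQ$. Hence $\|\Pi\cQ-P\Pi\|\le\varepsilon$.

On the range of $\Pi$ we have $P\ge\frac12$. By the min--max principle, the $i$th largest eigenvalue of $P$ there is at most $1+4\varepsilon$ times that of $\cQ$. Plancherel's formula and (R3) now give the first claim:
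\begin{equation}\label{eq:planch}
\|\Pi_kp\|_2^2=\sum_{\lambda_1=n-k}f_\lambda\tr\widehat\mu(\lambda)^{2t}
\le\frac{n^k}{k!}\|P^t\Pi\|_{\HS}^2\le(1+4\varepsilon)^{2t}\frac{\Lambda^k}{k!}.
\end{equation}

Now fix $k$. We have
\[
\Pi\cQ^t-P^t\Pi=\sum_{j<t}P^j\Pi\,(\Pi\cQ-P\Pi)\,\cQ^{t-1-j}.
\]
By H\"older's inequality for Schatten norms, each term has Hilbert--Schmidt norm $O(\varepsilon n^{-k/2})$. So the sum has norm $o(n^{-k/2})$.

Next apply \eqref{eq:schur} to uniform transpositions. If $f$ has mean zero in every coordinate, it gives
\[
\big\|\big(\mathcal T-(1-\tfrac2{n-1})^k\big)Jf\big\|=O(n^{-3/2})\|f\|.
\]
By (R1), the part of $Jf$ below level $k$ has norm $O(n^{-1/2})\|f\|$. Thus $P^t\Pi$, $\Pi\cQ^t$ and $J\cQ^t$ agree up to $o(n^{-k/2})$ in Hilbert--Schmidt norm.

Put $W_k=\frac{n^k}{k!}\|J\cQ^t\|_{\HS}^2$. Then \eqref{eq:planch} gives $\|\Pi_kp\|_2^2\le W_k+o(1)$, and Lemma~\ref{lem:ek} gives $\|e_k\|_2^2\le W_k+o(1)$. If $\varrho$ is the permutation representation on injective tuples, then $e_k(\pi)=\frac{n^k}{k!}\tr(\cQ^t\varrho(\pi))$. Its level $k$ part is obtained by replacing $\varrho$ with $\Pi\varrho$. Therefore
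\[
\langle\Pi_kp,e_k\rangle=\EE(\Pi_ke_k)(X_t)=\frac{n^k}{k!}\tr(\cQ^t\Pi P^t)=W_k+o(1).
\]
Expanding $\|\Pi_kp-e_k\|_2^2$ proves the second claim.
\end{proof}

\subsection{The high levels}
We have no spectral bound above level $2k_*$. We use the entropy estimate in its place.

\begin{Lemma}\label{lem:smooth}
We have $\|p-e^{-\cN/K}p\|_1\to0$.
\end{Lemma}

\begin{proof}
By \eqref{eq:Hwindow}, there is $u<t$ with $H(X_u)-H(X_{u+1})\le\gamma\ell^{C_1}$. Apply Theorem~\ref{thm:entropy}(1) to $X_u$, with $r=\lceil8n/K\rceil$. It gives $G_r=O(1/\ell)$. By Pinsker's inequality, $d_{\TV}(X_u,X_ug_A)\to0$ on average over $r$-sets $A$.

The operator $e^{-\cN/K}$ multiplies by a product $g$ of $2\Poiss(n/K)$ uniform transpositions. With high probability $|g|\le r$. In that case choose a uniform $r$-set $A\supseteq\supp g$; its marginal law is uniform. For fixed $g$ and $A$, the law of $X_ug_A$ is invariant under right multiplication by $g$. So $d_{\TV}(X_u,X_ug)\le2d_{\TV}(X_u,X_ug_A)$. Average over $g$ and $A$, and multiply on the left by the remaining $t-u$ steps.
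\end{proof}

\begin{Proposition}\label{prop:high}
We have $\lim_{j\to\infty}\limsup_{n\to\infty}\|p-\sum_{k\le j}\Pi_kp\|_1=0$.
\end{Proposition}

\begin{proof}
Let $\psi$ be the function of Lemma~\ref{lem:psi}, and put $\Psi=\psi(\cN)\sum_{k\le k_*}\Pi_k$. By that lemma, (R1) and (R2),
\[
\|\psi(\cN)-\Psi\|_{L^1\to L^\infty}\le C\sum_{k>k_*}n^{-k}\le e^{-2K}.
\]
Using Lemma~\ref{lem:psi} again, together with Theorem~\ref{thm:cowling}, we obtain
\[
\|e^{-\cN/K}-\Psi\|_{L^2\to L^2}\le Ce^{-2K},\qquad\|\Psi\|_{L^4\to L^4}\le C .
\]

Write $p=p'+p''$, where $p'=p\one_{\{p\le e^K\}}$. By \eqref{eq:Hwindow}, $\|p''\|_1\le(H(X_t)+1)/K\to0$. Hence $\|e^{-\cN/K}p''\|_1\to0$. Also $\|(e^{-\cN/K}-\Psi)p'\|_2\le Ce^{-K}$.

To bound $\Psi p''$, put $f=\Psi(\operatorname{sign}\Psi p'')$. Then $\|f\|_4\le C$, and $f^2$ has level at most $2k_*$ by (R2). Since $0\le p''\le p$, Proposition~\ref{prop:low} gives
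\[
\|\Psi p''\|_1^2=\langle p'',f\rangle^2\le\|p''\|_1\,\langle p,f^2\rangle
\le\|p''\|_1\,\Big\|\sum_{k\le2k_*}\Pi_kp\Big\|_2\|f\|_4^2\longrightarrow0 .
\]
With Lemma~\ref{lem:smooth}, these estimates show that $\|p-\Psi p\|_1\to0$.

The levels of $\Psi p$ above $j$ have total squared norm at most $2\sum_{k>j}\Lambda^k/k!$. On each fixed level $\cN$ is bounded, so $\psi(\cN)$ tends to the identity there. The claim follows.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:product}}
By Propositions~\ref{prop:low} and~\ref{prop:high}, the density $p$ is approximated in $L^1$ by $\sum_{k\le j}e_k$, as $n\to\infty$ and then $j\to\infty$. On the other hand $\prod_x(1+L(x,\pi x))=\sum_ke_k$. The inequality $|1+z|\le e^{\operatorname{Re}z+|z|^2/2}$ and Cauchy's estimate on the circle of radius $2$ give
\[
|e_k|\le2^{-k}\exp\Big(2|e_1|+2\sum_xL(x,\pi x)^2\Big).
\]
The exponent is bounded in probability, because $\|e_1\|_2^2\le2\Lambda$ and $\EE\sum_xL(x,\pi x)^2=\Lambda$. So the terms with $k>j$ are negligible in probability as $j\to\infty$. This proves the first statement. The second follows from $d(t)=\EE(1-p(\pi))_+$. \qed

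\subsection{Proof of Theorem~\ref{thm:poisson}}
Normalize $\sum_xw(x)=n$. Let $V_1,V_2,\dots$ be the level sets of $w$, where $V_1$ has the least weight $w_1$. Given $|\sigma|=j$, the support is a $j$-set chosen with probability proportional to its product of weights. Given the support, the image of a moved point is uniform among the other moved points.

The probability that the support contains $x$ and $y$ is $w(x)w(y)$, times a constant depending on $j$, times the probability that a weighted $(j-2)$-set avoids $x$ and $y$. The last factor is $1-O(s/n)$. Hence
\[
Q(x,y)=(1+o(1))\,\gamma w(x)w(y)/n\qquad(x\ne y),
\]
and in particular $\gamma w_1t\sim\ell$.

By symmetry, $Q$ acts on the mean-zero vectors supported in $V_i$ by a scalar $\lambda_i=d_x-O(\gamma/n)$, where $x\in V_i$. Thus $n\lambda_1^t\to\alpha$, and $n\lambda_i^t\to0$ for $i\ge2$. There remain boundedly many nontrivial eigenvectors, which are constant on each $V_i$. For a mean-zero vector $f$,
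\[
\langle f,(I-Q)f\rangle=(1+o(1))\,\gamma\min_{z\in\mathbb R}\sum_xw(x)(f(x)-z)^2\ge(1-o(1))\gamma w_1\|f\|^2 .
\]
So their eigenvalues have $t$th power at most $n^{-1+o(1)}$. It follows that
\[
L(x,y)=n\lambda_i^t\one_{\{x=y\}}+O(n^{-1+o(1)})\qquad(x\in V_i).
\]
In particular $\Lambda$ is bounded.

Let $F$ be the number of fixed points of $\pi\sim U_t$ in $V_1$. It converges in law to $\Poiss(\beta)$. Let $P_1$ be the projection onto the mean-zero vectors supported in $V_1$. The matrix $L-\alpha P_1$ has zero row and column sums, and its squared Hilbert--Schmidt norm is $o(n)$. So its sum along $\pi$ has mean zero and variance $o(1)$. Therefore, up to errors which vanish in probability,
\[
e_1=\alpha(F-\beta),\qquad\sum_x\big(\log(1+L(x,\pi x))-L(x,\pi x)\big)=F\big(\log(1+\alpha)-\alpha\big).
\]
By Theorem~\ref{thm:product}, $p-e^{-\alpha\beta}(1+\alpha)^F\to0$ in probability. The second term is the likelihood ratio of $\Poiss(\beta(1+\alpha))$ with respect to $\Poiss(\beta)$, evaluated at $F$. This proves the theorem. \qed

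\medskip
Both functions are nonnegative and have mean tending to $1$, and the second is bounded in $L^2$. So the convergence also holds in $L^1$. This lets us deduce \eqref{eq:NY}. The shuffle of \cite{NY} stays put with probability of order $1/n$. At time $\frac n{2b}(\log n-c)$, the number of idle steps is $O(\ell)$ with high probability, and its parity is asymptotically fair. Given this number, the above applies with $\beta=\frac12$ and $\alpha=e^c$, and we average over the two cosets. Adding an independent $\Poiss(\frac12)$ variable to both laws in \eqref{eq:NY} produces the conjectured pair. It strictly decreases the distance, since it makes the positive and negative parts of their difference overlap.

\section{Appendix}

\subsection{A bound for mixtures}
\begin{Lemma}\label{lem:mixture}
Let $(\nu_y)_{y\in W\sqcup V}$ be probability measures whose average is the uniform law, and let $|V|\le|W|$. Write $\KL$ for relative entropy with respect to that law. Then
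\[
\KL\Big(\frac1{|W|}\sum_{y\in W}\nu_y\Big)\le\frac4{|W|}\sum_{y\in V}\KL(\nu_y).
\]
\end{Lemma}

\begin{proof}
We may assume $\varepsilon=|V|/|W|>0$. The densities of the two averages satisfy $g_W-1=-\varepsilon(g_V-1)$. In particular $g_V\le2/\varepsilon$. The function $\Phi(x)=x\log x-x+1$ satisfies
\[
\frac{(x-1)^2}{2\max\{x,1\}}\le\Phi(x)\le(x-1)^2 .
\]
So $\Phi(g_W)\le4\varepsilon\Phi(g_V)$. Integrate and use convexity.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:weights}}
By \eqref{eq:theta}, $\|\one\|_j^2\le\theta^{2j}+a(2j)\le2\theta^{2j}$. More precisely, $a(2j)\le(1-c\gamma)^ja(j)\le\theta^{2j(1+c')}$ for some $c'=c'(\kappa)>0$. With $c_1=c'/(1+c')$, this gives
\[
\|\one_R\|_j^2\le\delta\theta^{2j}+\min\{\delta,\theta^{2j(1+c')}\}\le2\delta^{c_1}\theta^{2j}.
\]

Write $Q=D+Q'$ with $D=\operatorname{diag}(d_x)$, so that
\[
Q^u=D^u+\sum_{i<u}D^{u-1-i}Q'Q^i .
\]
The entries of $Q'$ are at most $C\gamma/n$. By Cauchy--Schwarz and \eqref{eq:theta}, $|\langle w',Q_0^iw\rangle|\le n\theta^i\|w\|_\infty\|w'\|_\infty$. Applying the expansion to $w$ minus its mean gives
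\[
|Q_0^uw(x)|\le C\ell\rho_x^u\|w\|_\infty .
\]
Use this with $w$ equal to a row of $Q'$. By symmetry, $|(Q'Q_0^i)(x,y)|\le C\gamma\ell\rho_y^i/n$. A second application of the expansion yields
\[
|Q_0^u(x,y)|\le\rho_x^u\one_{\{x=y\}}+\frac{C\ell^2}n(\rho_x^u+\rho_y^u).
\]
For a mean-zero vector $v$, it follows that
\[
\|Q^uv\|_j\le\|v\|_{u+j}+C\ell^2\big(\|\one\|_{u+j}\|v\|_0+\|\one\|_j\|v\|_u\big)\le C\ell^2\|v\|_{u+j}. \qed
\]

\subsection{A multiplier}
\begin{Lemma}\label{lem:psi}
There is a function $\psi$, holomorphic and bounded by an absolute constant in $\{|\arg z|<3\pi/10\}$, such that $\psi(0)=1$ and, for real $z\ge0$,
\[
0\le\psi(z)\le1,\qquad|\psi(z)-e^{-z/K}|\le Ce^{-2K},\qquad\psi(z)\le Cn^{-3z}\ \text{ if }z\ge k_* .
\]
\end{Lemma}

\begin{proof}
Define
\[
\chi(z)=c_0\int_z^\infty\exp(-w^{3/2}-w^{-1})\,\frac{dw}w,
\]
with $c_0$ chosen so that $\chi(0)=1$. In the sector, the real parts of $w^{3/2}$ and $w^{-1}$ are at least a fixed multiple of their moduli. So $\chi$ is bounded and holomorphic there. For real $z>0$ we have $1-\chi(z)\le Ce^{-1/z}$ and $\chi(z)\le Ce^{-z^{3/2}}$. Put $\psi(z)=e^{-z/K}\chi(z/K^3)$. The second bound follows from $z/K+K^3/z\ge2K$. The third follows from $(z/K^3)^{3/2}\ge3z\ell$ for $z\ge k_*$.
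\end{proof}

\subsection{The second moment of $e_k$}
\begin{Lemma}\label{lem:ek}
For fixed $k$ we have $\|e_k\|_2^2\le W_k+o(1)$.
\end{Lemma}

\begin{proof}
Expand $e_k^2$ as a sum over pairs of $k$-sets of cards. The pairs of equal sets contribute
\[
\frac{(n-k)!}{k!\,n!}\sum_{\mathbf x,\mathbf y\text{ injective}}\ \prod_{i\le k}L(x_i,y_i)^2\le W_k+o(1).
\]
The pairs whose union has size $j>k$ contribute $O(n^{-j})$ times a sum of $\prod_{i\le j}L(x_i,y_i)^{a_i}$ over injective $j$-tuples $\mathbf x,\mathbf y$. Here $a_i\in\{1,2\}$ and $\sum_ia_i=2k$.

Remove the injectivity constraints by inclusion--exclusion. This leaves boundedly many unrestricted sums of products of $2k$ entries of $L$. If some index appears in only one factor, the sum vanishes, because $L$ has zero row and column sums. Otherwise every index appears in at least two factors, and the generalized H\"older inequality \cite{Finner} bounds the sum by $\|L\|_{\HS}^{2k}=(n\Lambda)^k$. So these pairs contribute $O(1/n)$.
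\end{proof}

\end{document}
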